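% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\baselineskip=14pt
\def \Box {\hbox{}\nobreak
 \vrule width 1.6mm height 1.6mm depth 0mm  \par \goodbreak \smallskip}
\def \A {{\cal A}}

\centerline{\bf A-GRADED ALGEBRAS FROM THE GAPS OF A SEMIGROUP}

\vskip .4cm

\midinsert \narrower {\sl
\baselineskip=11pt
\centerline{Abstract}
\noindent
Sturmfels showed that the weights $1,3,4,7$ admit an incoherent monomial
$\A$-graded algebra and infinitely many non-isomorphic $\A$-graded algebras,
so that Arnold's finiteness theorem fails for four generators. We prove this
without machine computation or Gr\"obner bases. Each algebra is the direct
sum of the coordinate ring of a plane curve and a nine-dimensional space,
which fills the nine gaps of the semigroup generated by $4$ and $7$. The same
argument shows that four generators allow arbitrarily many moduli. We also
shorten the proof of Sturmfels' description of the radical of an
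$\A$-graded ideal.
}

\endinsert

\beginsection 1. Introduction

Why does Arnold's classification of $\A$-graded algebras stop at three
generators? Fix a field $k$ and a set
$\A = \{{\bf a}_1,\ldots,{\bf a}_n\}$ of non-zero vectors in ${\bf N}^d$.
Write ${\bf N}\A$ for the semigroup they generate, and grade
$S = k[x_1,\ldots,x_n]$ by $\deg x_i = {\bf a}_i$. A homogeneous ideal $I$
and its quotient $R = S/I$ are called {\it $\A$-graded} if
$$ \dim_k R_{\bf b} \,=\, 1 \qquad \hbox{for all }\, {\bf b} \in {\bf N}\A .
\eqno (1.1) $$
The basic example is the semigroup algebra $k[{\bf N}\A] = S/I_\A$, whose
{\it toric ideal} $I_\A$ is spanned by the differences of monomials of equal
degree. A vector $\omega \in {\bf Z}^n$ gives each monomial $u$ a weight
$\omega(u)$, and $in_\omega(I_\A)$ is the span of the highest-weight parts
of the elements of $I_\A$. An $\A$-graded algebra is {\it coherent} if it is
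isomorphic to some $S/in_\omega(I_\A)$. All isomorphisms preserve degrees.

\proclaim Theorem 1.1. {\rm (Arnold [3]; Korkina, Post and Roelofs [8])}
For $d=1$ and $n=3$ there are no incoherent $\A$-graded algebras, and each
$\A$ has finitely many isomorphism classes.

Gasharov and Peeva [6] extended this to $n-d=2$. The main theorem of
Sturmfels' paper [12, Theorem 2.1] says that both conclusions fail for
$\A = \{1,3,4,7\}$; see also [13, Theorem 10.4]. The work lies in showing
that the counterexamples satisfy (1.1). In [12] the Hilbert series of the
monomial example is obtained by computer. For the infinite family, ten
polynomials with three parameters are stated to be a Gr\"obner basis. A
direct check of this involves $24$ S-pairs, after which one needs the
Hilbert series of a second monomial ideal. Later work gives general
algorithms for such examples [11],[4], in the setting of the toric Hilbert
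scheme [10]. We know of no earlier proof that avoids these computations.

Such a proof is given in Section 2. The ideals, and the relation among three
binomials that obstructs coherence, are those of Sturmfels. Our contribution
is a direct sum decomposition from which (1.1) can be read off, for the
monomial ideal and the infinite family at once. It exists because two of the
three binomials lie in a socle, where every subspace is an ideal. That
device is classical; Iarrobino [7] used it to build large families of
ideals of finite colength.

Section 2 is complete in itself and uses no outside results. In Section 3 we
apply its argument to an infinite sequence of quadruples. Section 4 is
independent of both, and contains a short proof of the structure theorem
for radicals [12, Theorem 4.1]. Section 5 poses two questions.

\beginsection 2. The weights 1, 3, 4, 7

\proclaim Theorem 2.1. {\rm (Sturmfels)}
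Let $\A = \{1,3,4,7\}$ and let $k$ be any field.
\item{(a)} Some $\A$-graded algebra defined by monomials is incoherent.
\item{(b)} There are pairwise non-isomorphic $\A$-graded algebras indexed
by the elements of $k$. In particular, there are infinitely many if $k$ is
infinite.

\medskip
\noindent {\sl Proof: }
Let $S = k[x,y,z,w]$, with variables of degrees $1,3,4,7$. We use three
pairs of monomials, of degrees $28$, $17$ and $6$:
$$ (u_0,v_0) = (z^7,\, w^4), \qquad (u_1,v_1) = (xz^4,\, yw^2), \qquad
   (u_2,v_2) = (x^2z,\, y^2). $$
They form two geometric progressions:
$$ u_0 u_2 \,=\, u_1^2 \qquad \hbox{and} \qquad v_0 v_2 \,=\, v_1^2 .
\eqno (2.1) $$
Let $E$ be the set of monomials in $\langle x,y \rangle$ which divide one
of $u_1,v_1,u_2,v_2$. Here they are, listed under their degrees:
$$ \matrix{
1 & 2 & 3 & 5 & 6 & 9 & 10 & 13 & 17 \cr
x & x^2 & y & xz & \ u_2,\,v_2 \ & xz^2 & yw & xz^3 & \ u_1,\,v_1 \cr}
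\eqno (2.2) $$
The other monomials in $\langle x,y \rangle$ span an ideal $M$, and
$\,S = M \oplus k[z,w] \oplus kE\,$ as a vector space. Choose any non-zero
elements $f_r \in k u_r + k v_r$ for $r = 0,1,2$, and put
$$ I \quad := \quad M \,\oplus\, f_0 \, k[z,w] \,\oplus\, k f_1
\,\oplus\, k f_2 . \eqno (2.3) $$
This subspace is an ideal. Indeed, $x f_0$ and $y f_0$ lie in $M$ because
their degrees exceed $17$. Every variable multiplies $f_1$ and $f_2$ into
$M$ because none of $u_1,v_1,u_2,v_2$ divides another. As a graded vector
space,
$$ S/I \quad = \quad k[z,w]/\langle f_0 \rangle \,\,\oplus\,\,
kE/(k f_1 + k f_2) . $$
The first summand has Hilbert series
$$ {1 - t^{28} \over (1-t^4)(1-t^7)} \quad = \quad
   {1 + t^7 + t^{14} + t^{21} \over 1 - t^4} . $$
So it vanishes in the degrees $\,3;\ 2,6,10;\ 1,5,9,13,17\,$ and has
dimension one in all others. These nine gaps are the degrees in (2.2), and
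the second summand has dimension one in each of them. Hence $I$ is
$\A$-graded.

We note two consequences of (2.3). First, $I$ meets $k u_r + k v_r$ only in
the line $k f_r$. Second, $I \subseteq \langle x,y,z,w \rangle^2$, so any
$\A$-graded algebra isomorphic to $S/I$ needs all four of its generators.
By (1.1), the isomorphism is then a rescaling of the variables.

\smallskip
(a) Take $(f_0,f_1,f_2) = (v_0,u_1,v_2)$. Then $I$ is a monomial ideal, so
rescaling fixes it, and coherence would mean $I = in_\omega(I_\A)$ for some
$\omega$. Since $u_r - v_r \in I_\A$, the member of each pair that lies
outside $I$ must have strictly smaller weight than its partner. Thus the
numbers $\delta_r = \omega(u_r) - \omega(v_r)$ have signs $-,+,-$. But (2.1)
gives $\delta_0 + \delta_2 = 2 \delta_1$, a contradiction.

\smallskip
(b) For $c \in k$ let $I_c$ be the ideal given by
$(f_0,f_1,f_2) = (u_0 - v_0,\, u_1 - v_1,\, u_2 - c\, v_2)$. A rescaling
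multiplies $u_r/v_r$ by a scalar $\mu_r$, and (2.1) gives
$\mu_0 \mu_2 = \mu_1^2$. If it takes $I_c$ to $I_{c'}$, then
$\mu_0 = \mu_1 = 1$ and $c = \mu_2 c'$. Hence $\mu_2 = 1$ and $c = c'$.
\Box

\vskip .2cm

The ideal in (a) is the one displayed in [12, (2.1)]. The family
[12, (2.3)] consists of the ideals (2.3) in which every $u_r$ occurs in
$f_r$. Varying one $f_r$ while the other two are monomials gives a
{\it flip} in the sense of Maclagan and Thomas [9].

\beginsection 3. Four generators and many moduli

Maclagan and Thomas [9] found toric Hilbert schemes of arbitrarily large
dimension with $d=2$ and $n=5$. Longer progressions in (2.1) produce
arbitrarily large families with $d=1$ and $n=4$.

\proclaim Theorem 3.1. Let $q \geq 2$ and $\A = \{1,\,2q-1,\,2q,\,4q-1\}$.
\item{(a)} At least $2^{q+1} - 2q - 2$ monomial $\A$-graded ideals define
incoherent algebras.
\item{(b)} There are pairwise non-isomorphic $\A$-graded algebras indexed
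by $k^{q-1}$.

\medskip
\noindent {\sl Proof: }
Give $x,y,z,w$ the degrees in $\A$, in increasing order. For
$0 \leq r \leq q$ the monomials
$$ u_r \,=\, x^r z^{4q-1-3r} \qquad \hbox{and} \qquad
   v_r \,=\, y^r w^{2q-2r} $$
have equal degree. Let $E$ consist of the monomials in
$\langle x,y \rangle$ which divide one of $u_1,v_1,\ldots,u_q,v_q$,
together with all $x^i z^j$ such that $i \geq 1$ and $i+j \leq 2q-2$. The
other monomials in $\langle x,y \rangle$ span an ideal $M$. It contains
$xu_0,xv_0,yu_0,yv_0$. It also contains all proper multiples of $u_r$ and
$v_r$ for $r \geq 1$, since none of these monomials divides another and the
exponents of $u_r$ add up to at least $2q-1$. Therefore
$$ I \quad := \quad M \,\oplus\, f_0\, k[z,w] \,\oplus\, k f_1 \,\oplus
\cdots \oplus\, k f_q \eqno (3.1) $$
is an ideal for all non-zero $f_r \in k u_r + k v_r$.

The Hilbert series of $k[z,w]/\langle f_0 \rangle$ is
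$\sum_{s=0}^{2q-1} t^{s(4q-1)}/(1-t^{2q})$. Its gaps are the numbers
$$ r,\,\, r + 2q, \,\, r+4q, \,\ldots,\,\, s(4q-1) - 2q , \qquad
\hbox{where } \, 0 < r < 2q \, \hbox{ and } \, s = 2q - r. \eqno (3.2) $$
Modulo $2q$ we have $\deg(x^i z^j) \equiv i$ and
$\deg(y^i w^j) \equiv -i-j$. So no element of $E$ has degree divisible by
$2q$, and those of degree congruent to $r$ are
$$ \eqalign{
& x^r,\, x^r z, \ldots,\, u_r, \quad v_r = y^r w^{s-r},\,
  y^{r-1} w^{s-r+1}, \ldots,\, y w^{s-1} \qquad \hbox{if } r \leq q, \cr
& x^r,\, x^r z, \ldots,\, x^r z^{s-2}, \quad y^s,\, y^{s-1} w, \ldots,\,
  y w^{s-1} \qquad \hbox{if } r > q. \cr} $$
(For $s=1$ the list is just $y$.) Note that $\deg y^s = \deg x^r z^{s-1}$.
Thus each list starts in degree $r$ and rises by $2q$ at every step, except
that $u_r$ and $v_r$ share a degree. Its degrees are exactly the numbers
(3.2). Factoring out $f_1,\ldots,f_q$ removes the repetitions, so $I$ is
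$\A$-graded.

The two consequences of (2.3) hold equally for (3.1). There are $2^{q+1}$
monomial choices $f_r \in \{u_r,v_r\}$. For a coherent one, the sign of
$\omega(u_r) - \omega(v_r)$ is non-zero and determines $f_r$. This
difference is an affine function of $r$, so it changes sign at most once.
That leaves $2q+2$ sign patterns, and (a) follows.

For (b) take $f_r = u_r - c_r v_r$ with $c_0 = c_1 = 1$. A rescaling between
two such ideals fixes $u_0/v_0$ and $u_1/v_1$. It then fixes the whole
geometric progression $u_r/v_r$, so it preserves $(c_2,\ldots,c_q)$. \Box

\vskip .2cm

For $q=2$ the bound in (a) equals $2$, which is the exact count found by
computer in [12, Table 1].

\beginsection 4. Homogeneous primes and the radical

Now let $\A$ be arbitrary. For $\sigma \subseteq \A$ let $pos(\sigma)$ be
the convex cone spanned by $\sigma$. Let $I_\sigma$ be the kernel of the map
$S \rightarrow k[{\bf N}\sigma]$ which sends $x_i$ to
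${\bf t}^{{\bf a}_i}$ if ${\bf a}_i \in \sigma$ and to $0$ otherwise. A
family $\Delta$ of subsets of $\A$ is a {\it polyhedral subdivision} if its
cones form a fan whose union is $pos(\A)$. Two ideals are {\it torus
isomorphic} if a rescaling of the variables takes one to the other.

\proclaim Theorem 4.1. {\rm (Sturmfels)}
The radical of an $\A$-graded ideal $I$ has the form
$\bigcap_{\sigma \in \Delta} J_\sigma$, where $\Delta$ is a polyhedral
subdivision of $\A$ and $J_\sigma$ is a prime ideal torus isomorphic to
$I_\sigma$.

The proof in [12] assembles $\Delta$ from non-nilpotent monomials and then
checks the formula by two inclusions. We start from the homogeneous primes,
which makes the formula automatic. The resulting cones are the orbit cones
of the torus action (cf.~[2]), a viewpoint familiar from stable toric
varieties [1]. Step (i) below is the standard fact recorded in
[12, Lemma 4.3] (cf.~[5, \S 2]), and the argument in step (iv) is taken from
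[12].

\medskip
\noindent {\sl Proof: }
For a homogeneous prime $P$ of $R = S/I$, put
$\sigma(P) = \{ {\bf a}_i : x_i \notin P \}$. A monomial lies outside $P$
exactly when all its variables do. Hence, by (1.1),
$$ P \quad = \quad \bigoplus_{{\bf b} \,\notin\, {\bf N}\sigma(P)} R_{\bf b}.
\eqno (4.1) $$
Let $\Delta$ be the family of all sets $\sigma = \sigma(P)$, and let
$J_\sigma$ be the preimage of $P$ in $S$. The minimal primes of a
${\bf Z}^d$-graded ring are homogeneous, so
$Rad(I) = \bigcap_{\sigma \in \Delta} J_\sigma$.

\smallskip
(i) {\sl $J_\sigma$ is torus isomorphic to $I_\sigma$.} In the fraction
field of $R/P$, consider the multiplicative group generated by $k^*$ and
the non-zero variables. The degree maps it onto ${\bf Z}\sigma$, with kernel
$k^*$ by (1.1). Since ${\bf Z}\sigma$ is free, this homomorphism has a
section. The section identifies $k[{\bf N}\sigma]$ with $R/P$, and takes
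${\bf t}^{{\bf a}_i}$ to a non-zero multiple of $x_i$ for each
${\bf a}_i \in \sigma$.

\smallskip
(ii) {\sl If $F$ is a face of $pos(\sigma)$, then
$\sigma \cap F \in \Delta$.} The monomials ${\bf t}^{\bf b}$ with
${\bf b} \notin F$ span a homogeneous prime of $k[{\bf N}\sigma] = R/P$. Its
preimage $Q$ in $R$ has $\sigma(Q) = \sigma \cap F$.

\smallskip
(iii) {\sl Distinct cones have disjoint relative interiors.} Suppose the
relative interiors for $\sigma(P)$ and $\sigma(Q)$ meet. Then some ${\bf b}$
is a positive integer combination of all of $\sigma(P)$, and also of all of
$\sigma(Q)$. The two corresponding monomials are non-zero in $R_{\bf b}$,
hence proportional. So both avoid $P$ and $Q$, and $\sigma(P) = \sigma(Q)$.

\smallskip
(iv) {\sl The cones cover $pos(\A)$.} Let $0 \neq {\bf b} \in {\bf N}\A$.
The algebra $\bigoplus_{m \geq 0} R_{m{\bf b}}$ has infinite dimension over
$k$, and it is finitely generated by Gordan's lemma. So some homogeneous
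generator of positive degree is not nilpotent, and avoids a minimal prime
$P$ of $R$. By (4.1), ${\bf b} \in pos(\sigma(P))$. The union of the cones is
closed and contains all rational points of $pos(\A)$, so it equals
$pos(\A)$.

\smallskip
Finally, given two of the cones $C$ and $C'$, choose $p$ in the relative
interior of $C \cap C'$. The smallest faces of $C$ and of $C'$ through $p$
both contain $C \cap C'$, and they coincide by (ii) and (iii). Thus
$C \cap C'$ is a common face, and the cones form a fan. \Box

\beginsection 5. Open problems

We have not settled the following two questions. Theorem 3.1 gives
$(a-3)/4$ moduli for a quadruple whose largest weight is $a = 4q-1$.

\proclaim Problem 5.1. For $d=1$ and $n=4$, is the number of moduli bounded
by a linear function of the largest weight?

The ideals (3.1) are parametrized by a product of $q+1$ projective lines.

\proclaim Problem 5.2. Do they fill an entire irreducible component of the
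toric Hilbert scheme, for every $q \geq 2$?

\beginsection References

\item{[1]} V.~Alexeev: ``Complete moduli in the presence of semiabelian
group action'', {\sl Annals of Mathematics} {\bf 155} (2002) 611--708.

\item{[2]} K.~Altmann and J.~Hausen: ``Polyhedral divisors and algebraic
torus actions'', {\sl Mathematische Annalen} {\bf 334} (2006) 557--607.

\item{[3]} V.I.~Arnold: ``A-graded algebras and continued fractions'',
{\sl Communications on Pure and Applied Mathematics} {\bf 42} (1989)
993--1000.

\item{[4]} R.~Birkner: ``Non-coherent components of the toric Hilbert
scheme'', arXiv:1009.4321.

\item{[5]} D.~Eisenbud and B.~Sturmfels: ``Binomial ideals'',
{\sl Duke Mathematical Journal} {\bf 84} (1996) 1--45.

\item{[6]} V.~Gasharov and I.~Peeva: ``Deformations of codimension 2 toric
varieties'', {\sl Compositio Mathematica} {\bf 123} (2000) 225--241.

\item{[7]} A.~Iarrobino: ``Reducibility of the families of 0-dimensional
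schemes on a variety'', {\sl Inventiones Mathematicae} {\bf 15} (1972)
72--77.

\item{[8]} E.~Korkina, G.~Post and M.~Roelofs: ``Classification of
generalized A-graded algebras with 3 generators'', {\sl Bulletin des
Sciences Math\'ematiques} {\bf 119} (1995) 267--287.

\item{[9]} D.~Maclagan and R.R.~Thomas: ``Combinatorics of the toric Hilbert
scheme'', {\sl Discrete and Computational Geometry} {\bf 27} (2002)
249--272; arXiv:math/9912014.

\item{[10]} I.~Peeva and M.~Stillman: ``Toric Hilbert schemes'',
{\sl Duke Mathematical Journal} {\bf 111} (2002) 419--449.

\item{[11]} M.~Stillman, B.~Sturmfels and R.R.~Thomas: ``Algorithms for the
toric Hilbert scheme'', in {\sl Computations in Algebraic Geometry with
Macaulay 2}, Springer, 2002; arXiv:math/0010130.

\item{[12]} B.~Sturmfels: ``The geometry of A-graded algebras'', 1994,
arXiv:alg-geom/9410032.

\item{[13]} B.~Sturmfels: {\sl Gr\"obner Bases and Convex Polytopes},
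University Lecture Series {\bf 8}, American Mathematical Society,
Providence, 1996.

\bye
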